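\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Univoque bases and branching trees of expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a positive integer. We consider expansions $x=\sum_{i\ge1}c_iq^{-i}$ with digits $c_i\in\{0,\ldots,M\}$ in a base $q\in(1,M+1]$. Let $\B_k$ be the set of bases in which some number has exactly $k$ expansions. We prove that, in every open interval, the intersection of all the sets $\B_2,\B_3,\ldots,\B_{\aleph_0}$ has Hausdorff dimension at least that of the set of univoque bases. Thus the bases in which every possible cardinality occurs form a set of full dimension.

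We also determine which branching patterns the expansions of a number can have. Arbitrarily close to each univoque base there is a single base in which \emph{every} binary tree, finite or infinite, is the branching tree of some number. In such a base every nonempty compact subset of the Cantor set is homeomorphic to the set of expansions of some number. Both kinds of bases are dense in an interval ending at $M+1$. The Komornik--Loreti constant is the exact threshold for positive dimension of the first kind and for existence of the second.
\end{abstract}

\keywords{univoque bases, multiple expansions, branching trees, Hausdorff dimension}
\subjclass{11A63, 37B10, 28A78}

\maketitle

\section{Introduction}

The study of expansions in non-integer bases goes back to R\'enyi \cite{R} and Parry \cite{P}. Fix a positive integer $M$ and let $q\in(1,M+1]$. A \emph{$q$-expansion} of a number $x\in I_q:=[0,M/(q-1)]$ is a sequence $c=(c_i)\in\set{0,\ldots,M}^\f$ with
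\[
x=\pi_q(c):=\sum_{i=1}^\f\frac{c_i}{q^i}.
\]
The set $\Sigma_q(x)$ of all $q$-expansions of $x$ is nonempty and compact, so its cardinality is finite, $\aleph_0$ or $2^{\aleph_0}$. For $q<M+1$ the last case holds for almost every $x$ (see \cite{S03,DV}). Erd\H os, Horv\'ath and Jo\'o discovered that each of the other cardinalities occurs in a suitable base \cite{EHJ,EJ}. This leads to two basic questions. In which bases does a given cardinality occur? And what can $\Sigma_q(x)$ look like?

Most is known about unique expansions. Let $\U_q$ be the set of numbers having a unique $q$-expansion, and let $\U=\set{q:1\in\U_q}$ be the set of \emph{univoque bases}. The set $\U$ is Lebesgue null and has Hausdorff dimension one \cite{KKL}. Its minimum is the \emph{Komornik--Loreti constant} $q'=q'(M)$ \cite{KL02}.

For $k\in\set{2,3,\ldots}\cup\set{\aleph_0}$, Sidorov \cite{S09} introduced the set $\B_k$ of bases in which some number has exactly $k$ expansions. One has $\U\subset\B_2$. Kong, Li, L\"u and de Vries \cite{KLLV} proved that $\U$ has positive dimension immediately to the right of each of its points other than $M+1$. They deduced that $\dim_H\B_2\cap(q',q'+\de)>0$ for all $\de>0$, which answered a question of Sidorov. For $M=1$, Komornik and Kong \cite{KK} then showed that $\B_2$ is closed, and that its local dimension at $q$ is at most $2\dim_H\U_q$.

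Much less is known for $k\ge3$. When $M=1$, the set $\B_k$ with $k$ finite contains intervals near $2$, which depend on $k$ \cite{S09,BB}. Its minimum is $1.75488\ldots$, a base which also lies in $\B_2$ and $\B_{\aleph_0}$ \cite{BS}. Infinitely many bases admitting all finite cardinalities were found in \cite{ZLK}. In the other direction, Baker and Zou \cite{BZ} showed that almost every base with $\dim_H\U_q<1/2$ lies in no $\B_k$ with $k$ finite. The difficulty is that $k$ expansions impose $k-1$ equations on the single parameter $q$.

Our first result shows that the lower bound given by $\U\subset\B_2$ nevertheless remains valid for all $k$, even simultaneously. Put
\[
\B_*:=\B_{\aleph_0}\cap\bigcap_{k=2}^\f\B_k .
\]

\begin{theorem}\label{th:11}
For every open interval $J\subset(1,M+1)$,
\[
\dim_H(\B_*\cap J)\ge\dim_H(\U\cap J).
\]
In particular $\dim_H\B_*=1$, and $\dim_H(\B_*\cap J)>0$ whenever $J$ meets $\U$.
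\end{theorem}

We turn to the second question. A \emph{binary tree} is a nonempty set $T$ of finite words over $\set{0,1}$ which is closed under taking prefixes and satisfies $v0\in T\Leftrightarrow v1\in T$. A vertex $v\in T$ is \emph{internal} if $v0\in T$, and a \emph{leaf} otherwise.

Suppose that $q>M/2+1$, which holds for all $q\ge q'$. Then $I_q$ has length less than $2$, so an initial segment of an expansion can be continued by at most two digits. The \emph{branching tree} $T_q(x)$ (cf.~\cite{S09,B}) records these choices as follows. Attach the set $\Sigma^\varnothing:=\Sigma_q(x)$ to the empty word. If $\Sigma^v$ is a singleton, then $v$ is a leaf. Otherwise, exactly two digits occur at the first position where the elements of $\Sigma^v$ do not all agree. We let $\Sigma^{v0}$ and $\Sigma^{v1}$ consist of the elements with the smaller and the larger digit, respectively. The expansions of $x$ correspond bijectively to the leaves and the infinite branches of $T_q(x)$.

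We call a base $q>M/2+1$ \emph{tree-universal} if every binary tree is equal to $T_q(x)$ for some $x\in I_q$. Our second result says that such bases exist, and that they accumulate at the univoque bases.

\begin{theorem}\label{th:12}
Every open interval $J\subset(1,M+1)$ that meets $\U$ contains a continuum of tree-universal bases. Given $0<s<\dim_H(\U\cap J)$, these bases $q$ can be chosen so that
\begin{equation}\label{eq:11}
\dim_H\set{x\in I_q:T_q(x)=T}>s\quad\textrm{for every binary tree }T.
\end{equation}
\end{theorem}

The set $\U$ is nowhere dense. In contrast, the bases in the two theorems are dense in a whole interval.

\begin{theorem}\label{th:13}
Let $n\ge7$ be an integer, and let $J$ be a nonempty open subinterval of $(M+1-(M+1)^{-n-2},M+1)$. Then $\dim_H(\B_*\cap J)>1-2/n$, and $J$ contains a continuum of tree-universal bases satisfying \eqref{eq:11} with $s=1-2/n$.
\end{theorem}

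As a consequence we obtain new characterizations of $q'$, and the answer to Sidorov's question for every $k$.

\begin{corollary}\label{cor:14}
Let $r\in(1,M+1]$ and $k\in\set{2,3,\ldots}\cup\set{\aleph_0}$. The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] $r>q'$.
\item[{\rm(ii)}] $\B_k\cap(1,r)$ is uncountable.
\item[{\rm(iii)}] $\dim_H(\B_*\cap(1,r))>0$.
\item[{\rm(iv)}] The interval $(1,r)$ contains a tree-universal base.
\end{enumerate}
\end{corollary}

We also obtain the complete list of topological types of sets of expansions.

\begin{corollary}\label{cor:15}
Let $q$ be one of the tree-universal bases constructed for Theorems \ref{th:12} and \ref{th:13}.
\begin{enumerate}
\item[{\rm(i)}] A nonempty topological space is homeomorphic to some $\Sigma_q(x)$ if and only if it is compact, metrizable and totally disconnected.
\item[{\rm(ii)}] The set of numbers with exactly $\aleph_0$ expansions in base $q$ is not a Borel set.
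\end{enumerate}
\end{corollary}

The idea of the proofs is to derive all the required equations from a single one. We choose $q$ so that a certain block of digits can be exchanged for another, provided that infinitely many later digits are changed as well. These later changes are designed to switch further exchanges on and off, so that each branch remembers its place in the tree. Repeated use of one relation already underlies the algebraic examples of \cite{S09,BS}. Periodic returns to an overlap were used by Simon and Xiao \cite{SX} to bound from below the dimension of the parameters with infinite fibres in transversal families of self-similar sets. The new ingredient here is the switching, which gives exact control of the fibre.

We prove only lower bounds. We do not determine the exact local dimension of $\B_*$, nor the dimension of the set of tree-universal bases.

Section \ref{sec:2} collects the facts about expansions that we need. The theorems and corollaries are proved in Section \ref{sec:3}.

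\section{Preliminaries}\label{sec:2}

Except for vertices of trees, words and sequences have digits in $\set{0,\ldots,M}$. Sequences, and words of equal length, are compared lexicographically. We write $\si$ for the left shift and call the sequences $\si^nc$, $n\ge0$, the \emph{tails} of $c$. The \emph{reflection} $\overline c$ is obtained by replacing each digit $c_i$ by $M-c_i$, so that
\begin{equation}\label{eq:21}
\pi_q(c)+\pi_q(\overline c)=\frac M{q-1}.
\end{equation}
If a word $v$ ends with a positive digit, then $v^-$ is obtained by lowering that digit by one. For $q\in\U$ let $\al(q)$ be the unique $q$-expansion of $1$. The next lemma is classical (see \cite{KL02,KL07}).

\begin{lemma}\label{lem:21}
The map $q\mapsto\al(q)$ is a bijection from $\U\setminus\set{M+1}$ onto the set of sequences $\al$ satisfying $\overline\al<\si^n\al<\al$ for all $n\ge1$.
\end{lemma}

Such a sequence has $\al_1>\overline{\al_1}$, since otherwise it would be constant.

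Let $\U_q'$ be the set of expansions of the numbers in $\U_q$. Part (i) below is contained in \cite[Theorem 1.1]{KLLV}. For part (ii) see \cite{GS,KLD}.

\begin{lemma}\label{lem:22}\mbox{}
\begin{enumerate}
\item[{\rm(i)}] If $q\in\U$ and $q<r\le M+1$, then $\dim_H(\U\cap(q,r))>0$.
\item[{\rm(ii)}] The sets $\U_q'$ increase with $q$, and they are countable for $q<q'$.
\end{enumerate}
\end{lemma}

Call a word $v_1\cdots v_m$ \emph{primitive} if
\begin{equation}\label{eq:22}
\overline{v_1\cdots v_{m-i}}<v_{i+1}\cdots v_m\le v_1\cdots v_{m-i}\quad\textrm{for all }0\le i<m.
\end{equation}
The following two lemmas are essentially due to Komornik and Loreti \cite{KL07} and to Parry \cite{P}, respectively. We include the short proofs.

\begin{lemma}\label{lem:23}
If $q\in\U\setminus\set{M+1}$, then $\al=\al(q)$ has infinitely many primitive prefixes.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:21}, every prefix satisfies \eqref{eq:22} with weak inequalities. Suppose that the prefix of length $n$ is not primitive. Let $i<n$ be minimal with $\al_{i+1}\cdots\al_n=\overline{\al_1\cdots\al_{n-i}}$. Since $\si^i\al>\overline\al$, at the first $m>n$ with $\al_m\ne\overline{\al_{m-i}}$ we have $\al_m>\overline{\al_{m-i}}$. The prefix of length $m$ satisfies the strict inequality in \eqref{eq:22} for all indices up to $i$. For $i<j<m$ we have
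\[
\overline{\al_{j+1}\cdots\al_m}<\al_{j-i+1}\cdots\al_{m-i}\le\al_1\cdots\al_{m-j}.
\]
Hence this longer prefix is primitive.
\end{proof}

\begin{lemma}\label{lem:24}
Let $q\in\U\setminus\set{M+1}$ and $\al=\al(q)$. Suppose that all tails of $c$ are at most $\al$, and that $c_1\cdots c_K<\al_1\cdots\al_K$. Then
\[
\pi_q(c)\le\pi_q(\al_1\cdots\al_K0^\f)<1.
\]
\end{lemma}

\begin{proof}
Put $S=\sup_{n\ge0}\pi_q(\si^nc)$. A tail that first differs from $\al$ at position $i$ has value at most $\pi_q(\al_1\cdots\al_i0^\f)+q^{-i}(S-1)$. If $S>1$, this gives $S\le1+(S-1)/q$, which is absurd. So $S\le1$, and the same bound applied to $c$ gives the first inequality. The second holds because $\al$ does not end with $0^\f$.
\end{proof}

Let $\ep>0$. We say that a position $n\ge1$ of a sequence $c$ is \emph{$\ep$-rigid} in base $q$ if
\[
\begin{cases}
\pi_q(\si^nc)\le1-\ep&\textrm{in case }c_n<M,\\
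\pi_q(\overline{\si^nc})\le1-\ep&\textrm{in case }c_n>0.
\end{cases}
\]

\begin{lemma}\label{lem:25}
If $c$ and $d$ first differ at an $\ep$-rigid position $n$ of $c$, then $|\pi_q(c)-\pi_q(d)|\ge\ep q^{-n}$. In particular, no other expansion of $\pi_q(c)$ branches off from $c$ at such a position.
\end{lemma}

\begin{proof}
If $d_n>c_n$, then $q^n(\pi_q(d)-\pi_q(c))\ge1-\pi_q(\si^nc)\ge\ep$. If $d_n<c_n$, apply this to the reflections.
\end{proof}

Finally, we record a standard dimension estimate.

\begin{lemma}\label{lem:26}
Let $\PP$ be a finite set, $\rho>1$ and $C>0$. Suppose that $\varphi:\PP^\f\to\mathbb R$ satisfies $|\varphi(\bP)-\varphi(\bP')|\ge C\rho^{-j}$ whenever $\bP$ and $\bP'$ first differ at index $j$. Then $\dim_H\varphi(\PP^\f)\ge\log\#\PP/\log\rho$.
\end{lemma}

\begin{proof}
With the metric $\rho^{-j}$, the space $\PP^\f$ has dimension $\log\#\PP/\log\rho$, and $\varphi^{-1}$ is Lipschitz.
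\end{proof}

\section{Proofs of Theorems \ref{th:11}, \ref{th:12} and \ref{th:13}}\label{sec:3}

We first describe a finite combinatorial structure and show that it produces both kinds of bases. We then construct this structure near $\U$ and near $M+1$.

\subsection{Switching systems.}

Consider eight distinct words $w_{fgh}$, where $f,g,h\in\set{0,1}$, and a further word $w_*$, all of the same length. We call them \emph{heads}. Let $\PP$ be a nonempty set of words of a common length. A \emph{frame} is a head followed by a word of $\PP$, and $L$ denotes the length of a frame. A frame is \emph{starred} if its head is $w_*$, and \emph{ordinary} otherwise. An ordinary frame is \emph{open} if its head is $w_{111}$. One may think of $f,g,h$ as three gates.

\begin{definition}\label{def:31}
These data form a \emph{switching system} on a compact interval $I\subset(M/2+1,M+1)$ if the following conditions hold for some $\ep>0$ and some $\ell\ge1$.
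\begin{enumerate}
\item[(S1)] There are integer vectors $U_1,U_2,U_3$ with $w_{fgh}=w_{000}+fU_1+gU_2+hU_3$ digitwise.
\item[(S2)] The words $w_*$ and $w_{111}$ first differ at position $\ell$, and $w_*>w_{111}$.
\item[(S3)] Let $c$ be an infinite concatenation of frames, all ordinary except possibly the first. Then, in every base $q\in I$, all positions of $c$ are $\ep$-rigid, with the possible exception of the $\ell$-th position of each open frame and the first $\ell$ positions of a starred frame.
\item[(S4)] For any two sequences $c,d$ there is $q\in I$ with $\pi_q(w_*c)=\pi_q(w_{111}d)$.
\end{enumerate}
The \emph{rate} of the system is $\log\#\PP/(L\log\max I)$.
\end{definition}

In the next two subsections we fix a switching system on $I$ with rate $\kappa$, and a word $Q\in\PP$. We abbreviate ``$\ep$-rigid'' to ``rigid''.

\subsection{Bases admitting every cardinality.}

\begin{lemma}\label{lem:32}
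$\dim_H(\B_*\cap I)\ge\kappa$.
\end{lemma}

\begin{proof}
For $\bP=(P_1,P_2,\ldots)\in\PP^\f$ put
\[
a(\bP)=w_*Q\;w_{100}P_1\;w_{100}P_2\cdots,\qquad b=w_{111}Q\,(w_{110}Q)^\f.
\]
By (S4) we may choose $q=q(\bP)\in I$ with $\pi_q(a(\bP))=\pi_q(b)$. By (S1), changing the third index in corresponding frames changes both sides by the same amount. Hence
\begin{equation}\label{eq:31}
\pi_q(w_*Q\;w_{10h_1}P_1\;w_{10h_2}P_2\cdots)=\pi_q(w_{111}Q\;w_{11h_1}Q\;w_{11h_2}Q\cdots)
\end{equation}
for all $h_1,h_2,\ldots\in\set{0,1}$. The sequence on the left has no open frame.

We claim that
\[
x_k:=\pi_q\big((w_{111}Q)^{k-1}(w_{110}Q)^\f\big)
\]
has exactly $k$ expansions. For $k=1$ all positions are rigid, so Lemma \ref{lem:25} applies. Let $k\ge2$. By rigidity, all expansions of $x_k$ agree in their first $\ell-1$ digits. By \eqref{eq:31} and (S2), two digits occur at position $\ell$. There is no third one, because $q>M/2+1$.

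After the larger digit, all positions of the sequence on the left of \eqref{eq:31} are rigid. This choice therefore gives exactly one expansion. After the smaller digit, the rest of the frame $w_{111}Q$ is forced, and it may be followed by any expansion of $x_{k-1}$. The claim follows by induction.

The same argument applies to $x_\f:=\pi_q((w_{111}Q)^\f)$. Its expansions are $(w_{111}Q)^\f$ and the sequences
\[
(w_{111}Q)^j\,w_*Q\;w_{101}P_1\;w_{101}P_2\cdots,\qquad j\ge0.
\]
Thus $q(\bP)\in\B_*$.

Now suppose that $\bP$ and $\bP'$ first differ at index $j$, and put $F(t)=\pi_t(a(\bP'))-\pi_t(b)$. Then $F(q(\bP'))=0$, and $|F'(t)|\le M/(t-1)^2\le4$ on $I$. With $q=q(\bP)$, Lemma \ref{lem:25} gives
\[
4\,|q(\bP)-q(\bP')|\ge|F(q)|=|\pi_q(a(\bP'))-\pi_q(a(\bP))|\ge\ep(\max I)^{-(j+1)L}.
\]
Lemma \ref{lem:26} completes the proof.
\end{proof}

\subsection{Bases admitting every tree.}

For vertices we write $u\preceq v$ if $u$ is a prefix of $v$, possibly equal to $v$. We use the same notation when $v$ is an infinite binary sequence. Put
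\[
\Phi(y):=\set{u:u1\preceq y}.
\]
This is the set of vertices at which the path to $y$ takes the larger digit.

Let $\Lambda$ be any infinite subset of $\set{4,4^2,4^3,\ldots}$. Order the binary words by length and then lexicographically, and assign to them the elements of $\Lambda$ in increasing order. Write $n_v$ for the number assigned to $v$. These numbers increase along branches. Moreover, by uniqueness of base $4$ representations,
\begin{equation}\label{eq:32}
\textrm{a sum of at most three numbers $n_v$ determines the multiset of its terms.}
\end{equation}

The branching at $v$ will take place in frame number $n_v$. Taking the larger digit at $u$ should switch on the vertices $u1,u10,u100,\ldots$ and switch off the vertices $u0,u00,\ldots$. Accordingly, let $\mu^+,\mu^-:\mathbb Z\to\set{0,1}$ be the indicator functions of the sets of positive integers
\[
\set{n_v-n_u:\ v=u10^j,\ j\ge0}\quad\textrm{and}\quad\set{n_v-n_u:\ v=u0^j,\ j\ge1},
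\]
respectively, where $u$ ranges over all binary words. Let $\chi$ be the indicator function of $\set{n_{0^j}:j\ge0}$. For a binary word $y$ and $t\ge0$ define
\[
f^y_t=\chi(t)+\sum_{u\in\Phi(y)}\mu^+(t-n_u),\qquad g^y_t=1-\sum_{u\in\Phi(y)}\mu^-(t-n_u).
\]
A branching also repeats, in shifted positions, the changes intended for all the other vertices. The next lemma shows that these changes never collide along a branch.

\begin{lemma}\label{lem:33}
We have $f^y_t,g^y_t\in\set{0,1}$ for all $y$ and $t$. Furthermore, $f^y_{n_v}=g^y_{n_v}=1$ if and only if $v\preceq y0^\f$.
\end{lemma}

\begin{proof}
If $u\in\Phi(y)$ contributes to one of the two sums, then
\begin{equation}\label{eq:33}
t=n_u+n_z-n_{u'},\qquad z=u'e0^j,
\end{equation}
for some binary word $u'$, some $e\in\set{0,1}$ and some $j\ge0$. We distinguish two cases.

Case (I). $t=n_v\in\Lambda$. Since $z\ne u'$, \eqref{eq:32} and \eqref{eq:33} give $u'=u$ and $z=v$. Write $v=p0^j$, where $p$ is empty or ends with $1$.

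If $p$ is empty, then $\chi(t)=1$ and the first sum vanishes. If $p=u1$, then $\chi(t)=0$ and only $u$ can contribute to the first sum. In both cases $f^y_t$ equals $1$ if $p\preceq y$, and $0$ otherwise.

The second sum counts the integers $0\le i<j$ with $p0^i1\preceq y$. There is at most one such $i$. Hence $g_t^y\in\set{0,1}$, and $f^y_t=g^y_t=1$ precisely when $p0^j\preceq y0^\f$.

Case (II). $t\notin\Lambda$. Then $\chi(t)=0$, and it suffices to show that at most one element of $\Phi(y)$ contributes. Suppose that two distinct elements $u,\tilde u$ do, with data $(z,u')$ and $(\tilde z,\tilde u')$ as in \eqref{eq:33}. By \eqref{eq:32} the multisets $\set{u,z,\tilde u'}$ and $\set{\tilde u,\tilde z,u'}$ coincide.

We have $u'\ne z$, and $u'\ne u$ because $t\notin\Lambda$. So $u'=\tilde u'$, and then $u=\tilde z$ and $\tilde u=z$. Thus both $u$ and $\tilde u$ have length at least $|u'|+1$, and neither has a digit $1$ after position $|u'|+1$. On the other hand, $u1\preceq\tilde u$ or $\tilde u1\preceq u$, since both words belong to $\Phi(y)$. This is a contradiction.
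\end{proof}

We give the set of binary trees the product topology, identifying a tree with its indicator function.

\begin{lemma}\label{lem:34}
There is a continuum of tree-universal bases $q\in I$ such that
\[
\dim_H\set{x:T_q(x)=T}\ge\kappa\quad\textrm{for every binary tree }T.
\]
For each of them there is a continuous map $T\mapsto x_T$ with $T_q(x_T)=T$.
\end{lemma}

\begin{proof}
We first choose the base. Let
\[
a(\Lambda)=w_*Q\;w_{\mu^+(1),1-\mu^-(1),0}\,Q\;w_{\mu^+(2),1-\mu^-(2),0}\,Q\cdots,\qquad b=w_{111}Q\,(w_{010}Q)^\f.
\]
By (S4) there is $q=q(\Lambda)\in I$ with
\begin{equation}\label{eq:34}
\pi_q(a(\Lambda))=\pi_q(b).
\end{equation}
All positions of $a(\Lambda)$ after the $\ell$-th are rigid, and $b$ does not depend on $\Lambda$. So, by Lemma \ref{lem:25}, the base $q$ determines $a(\Lambda)$ and hence $\mu^-$. A positive difference of two powers of $4$ determines both powers, so $\mu^-$ determines $\Lambda$. Thus there is a continuum of distinct bases $q(\Lambda)$. Fix one of them.

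Let $T$ be a binary tree and let $\bP=(P_0,P_1,\ldots)\in\PP^\f$. Put $h_t=1$ if $t=n_v$ for an internal vertex $v$ of $T$, and $h_t=0$ otherwise. For $y\in T$ let $c^y$ be the sequence whose frame number $t$, for $t=0,1,2,\ldots$, is
\[
\begin{cases}
w_*P_t&\textrm{if }t=n_u\textrm{ for some }u\in\Phi(y),\\
w_{f^y_tg^y_th_t}P_t&\textrm{otherwise}.
\end{cases}
\]
By Lemma \ref{lem:33} this is well defined. Moreover, an ordinary frame of $c^y$ is open exactly when its number is $n_v$ for an internal vertex $v\preceq y0^\f$.

Let $y$ be internal, and put $m_y=n_yL+\ell$. Since $\Phi(y0)=\Phi(y)$, we have $c^{y0}=c^y$. Since $\Phi(y1)=\Phi(y)\cup\set y$, the sequences $c^y$ and $c^{y1}$ agree before frame $n_y$. In that frame their heads are $w_{111}$ and $w_*$. So they first differ at position $m_y$, where $c^{y1}$ is larger.

All later frames of both sequences are ordinary. By (S1), the head of frame $n_y+t$ of $c^{y1}$ minus the corresponding head of $c^y$ equals $\mu^+(t)U_1-\mu^-(t)U_2$. Therefore \eqref{eq:34} gives
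\[
\pi_q(c^{y1})-\pi_q(c^y)=q^{-n_yL}\big(\pi_q(a(\Lambda))-\pi_q(b)\big)=0.
\]
Consequently, all the sequences $c^y$ with $y\in T$ are expansions of the same number $x=x(T,\bP)$.

We show that $T_q(x)=T$. Put $m_y=\f$ if $y$ is a leaf. Put $m_y'=m_u$ if $u$ is the parent of $y$, and $m'_\varnothing=0$. We claim that
\begin{equation}\label{eq:35}
\textrm{every position $n$ of $c^y$ with $m_y'<n<m_y$ is rigid.}
\end{equation}
Apply (S3) to the part of $c^y$ beginning with its last starred frame, or to all of $c^y$ if there is no starred frame. The $\ell$-th position of any starred frame is at most $m_y'$. Hence the only positions after $m_y'$ that can fail to be rigid are the positions $m_v$ with $v=y0^j$ internal. If $y$ is internal, the first of these is $m_y$. If $y$ is a leaf, there are none. This proves \eqref{eq:35}.

Suppose inductively that $y\in T$ is a vertex of $T_q(x)$, and that $\Sigma^y$ consists of the expansions of $x$ that agree with $c^y$ in the first $m_y'$ digits. This is true for $y=\varnothing$. By \eqref{eq:35} and Lemma \ref{lem:25}, all elements of $\Sigma^y$ agree with $c^y$ before position $m_y$. If $y$ is a leaf of $T$, then $\Sigma^y=\set{c^y}$. If $y$ is internal, then $c^{y0}$ and $c^{y1}$ belong to $\Sigma^y$ and exhibit the two possible digits at position $m_y$. So the inductive hypothesis holds for $y0$ and $y1$. We conclude that $T_q(x)=T$.

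Finally, if $\bP$ and $\bP'$ first differ at index $j$, then (S3) and Lemma \ref{lem:25}, applied to $c^\varnothing$, give
\[
|x(T,\bP)-x(T,\bP')|\ge\ep q^{-(j+1)L}.
\]
The dimension bound follows from Lemma \ref{lem:26}. For fixed $\bP$, the sequence $c^\varnothing$ depends on $T$ only through $(h_t)$. Hence $x_T:=x(T,\bP)$ depends continuously on $T$.
\end{proof}

\subsection{Proof of Theorems \ref{th:11} and \ref{th:12}.}

We start by extracting from $\U$ a large set of words that can be concatenated freely. For a prefix $v$ of $\al(q)$, where $q\in\U$, let
\[
D(v):=\set{t\in(1,M+1]:\pi_t(v0^\f)\le1\le\pi_t(vM^\f)}.
\]
This is the interval of bases in which $1$ has an expansion beginning with $v$. If $t\in D(v)$ and $t_1=\max D(v)\ge q$, then $v_1\ge1$ gives
\[
\frac1t-\frac1{t_1}\le\pi_t(v0^\f)-\pi_{t_1}(v0^\f)\le\frac{Mt_1^{-|v|}}{t_1-1}.
\]
Since $q\ge q'$, there is a constant $C=C(M)$ such that
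\begin{equation}\label{eq:36}
\operatorname{diam}D(v)\le Cq^{-|v|}.
\end{equation}

\begin{lemma}\label{lem:35}
Let $J\subset(1,M+1)$ be an open interval and $0<s<\dim_H(\U\cap J)$. There are an interval $[p,r]\subset J$, a word $u$ with $u_1>\overline{u_1}$ and $D(u)\subset(p,r)$, and a set $\W$ of words of a common length $m>|u|$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $\#\W>r^{sm}+2m+4$.
\item[{\rm(ii)}] Every word of $\W$ begins with $u$.
\item[{\rm(iii)}] Every block of length $|u|$ in a concatenation of words of $\W$, or in the reflection of such a concatenation, is at most $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s<s_1<\dim_H(\U\cap J)$. By \eqref{eq:36}, for each $q\in\U\cap J$ some prefix $u$ of $\al(q)$ satisfies $D(u)\subset(p,r)$ for an interval $[p,r]\subset J$ with $p^{s_1}>r^s$. There are only countably many words, so one such $u$ has $\dim_H(\U\cap D(u))>s_1$.

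Let $\V_m$ be the set of primitive prefixes of length $m$ of the sequences $\al(q)$ with $q\in\U\cap D(u)$. By Lemma \ref{lem:23}, for every $N$ the intervals $D(v)$ with $v\in\bigcup_{m\ge N}\V_m$ cover $\U\cap D(u)$. If $\#\V_m\le p^{s_1m}$ held for all large $m$, then \eqref{eq:36} would give $\dim_H(\U\cap D(u))\le s_1$. Hence we can fix $m>|u|$ with $\#\V_m>r^{sm}+2m+4$.

A primitive word ends with a positive digit, so we may put $\W=\set{v^-:v\in\V_m}$. Then (i) and (ii) hold.

For (iii), let $c$ be a tail of an infinite concatenation. It begins with $v_{i+1}\cdots v_m^-\,u$ for some $v\in\V_m$ and $0\le i<m$. Put $k=m-i$ and $j=|u|$. By \eqref{eq:22},
\[
v_{i+1}\cdots v_m^-<v_1\cdots v_k\quad\textrm{and}\quad\overline{v_{i+1}\cdots v_m^-}\le v_1\cdots v_k.
\]
The first inequality shows that $c_1\cdots c_j\le u$. The second shows the same for $\overline c$, unless it is an equality and $k<j$. In that case $\overline c$ begins with $u_1\cdots u_k\overline u$. Since $\overline{u_1\cdots u_{j-k}}\le u_{k+1}\cdots u_j$ by \eqref{eq:22}, we again get $\overline{c_1\cdots c_j}\le u$.
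\end{proof}

\begin{lemma}\label{lem:36}
Under the assumptions of Lemma \ref{lem:35}, there is a switching system of rate greater than $s$ on some interval $I\subset J$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{lem:35} and proceed in three steps.

\emph{Step 1: a distinguished tail.} Let $\theta$ be the largest block of length $2m$ that occurs in a concatenation of words of $\W$ or in its reflection. By (ii) and (iii), $\theta$ begins with $u$.

Remove from $\W$ the at most $2m+2$ words that occur in $\theta$ or in $\overline\theta$, and call the remaining set $\W'$. Then $\#\W'>r^{sm}+2$. A block of length $2m$ in a concatenation always contains a whole word. So neither $\theta$ nor $\overline\theta$ occurs in a concatenation of words of $\W'$.

Choose $B\in\W'$ which is neither the smallest nor the largest word of $\W'$. Choose a concatenation $R$ of three words of $\W$ which contains $\theta$ or $\overline\theta$, and consider the two-sided sequence
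\begin{equation}\label{eq:37}
\cdots BBB\,R\,BBB\cdots.
\end{equation}
After each position we have a tail and a reflected tail. At least one of these, and only finitely many, begin with $\theta$.

Those that do are pairwise distinct as sequences. Indeed, a tail and its own reflection cannot both begin with $\theta$, because $u_1>\overline{u_1}$. A coincidence between two different positions would make the sequence in question periodic. Then $\theta$ or $\overline\theta$ would occur in $B^\f$, which is impossible.

Let $\beta$ be the largest of them. Reflecting $\W,\W',B$ and $R$ if necessary, we may assume that $\beta$ is an unreflected tail. This does not change $\theta$. We call the position just before $\beta$ \emph{special}. All other tails of \eqref{eq:37}, and all reflected tails, are smaller than $\beta$.

By Lemma \ref{lem:21}, $\beta=\al(q_0)$ for some $q_0\in\U$. Since $\beta$ begins with $u$, we have $q_0\in D(u)\subset(p,r)$. The digit $e$ at the special position satisfies $e\beta<\beta$, so $e<M$. Fix $A\in\W'$ with $A<B$.

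\emph{Step 2: the frames.} Choose $k\ge2$ so large that each of the other tails and reflected tails of \eqref{eq:37} beginning with $\theta$ differs from $\beta$ within $km$ digits. Put $G_0=A$ and $G_1=B$. For integers $l,n$ to be chosen below, let
\[
w_{fgh}=B^kRB^k\,G_fG_gG_h\,B^l,
\]
and let $\PP$ be the set of all concatenations of $n$ words of $\W'$. The special position lies in $B^2R$. Let $\ell$ be the corresponding position in these heads. Let $w_*$ consist of the first $\ell-1$ digits of $w_{111}$, the digit $e+1$, and then zeros. Conditions (S1) and (S2) hold.

Put $K=(k+8)m$ and $N=lm$, and assume $N\ge K$. Let $c$ be a tail or a reflected tail of an infinite concatenation of ordinary frames. We claim that one of the following holds.
\begin{enumerate}
\item[(a)] $c_1\cdots c_K<\beta_1\cdots\beta_K$.
\item[(b)] The sequence $c$ is the unreflected tail after the $\ell$-th position of an open frame, and $c_1\cdots c_N=\beta_1\cdots\beta_N$.
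\end{enumerate}
If $c$ does not begin with $\theta$, then (a) follows from the maximality of $\theta$. Otherwise its first $2m$ digits overlap the word $R$ of some head. Then $c$ agrees for $km$ digits with the corresponding tail or reflected tail of \eqref{eq:37}. By the choice of $k$, (a) holds unless $c$ is the unreflected tail after the $\ell$-th position of that head. In this last case, $A<B$ gives (a) if one of $f,g,h$ is zero, and (b) holds if $f=g=h=1$. This proves the claim.

\emph{Step 3: the interval.} Let $\eta=1-\pi_{q_0}(\beta_1\cdots\beta_K0^\f)>0$. Choose a compact interval $I\subset(p,r)$ with $q_0$ in its interior, so small that $|\pi_q(c)-\pi_{q_0}(c)|\le\eta/3$ for all $q\in I$ and all sequences $c$. Neither $\eta$ nor $I$ depends on $l$ or $n$.

Let $c$ be as in (a). The claim, applied to the tails of $c$, shows that all tails of $c_1\cdots c_N0^\f$ are at most $\beta$. By Lemma \ref{lem:24}, for large $l$ we obtain
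\begin{equation}\label{eq:38}
\pi_q(c)\le1-\eta+\frac{Mq_0^{-N}}{q_0-1}+\frac\eta3\le1-\frac\eta3\qquad(q\in I).
\end{equation}
Applying this to a tail and its reflection and using \eqref{eq:21}, we see that $I\subset(M/2+1,M+1)$.

Inequality \eqref{eq:38} proves (S3), with $\ep=\eta/3$, for all the required positions outside the head $w_*$. A position of $w_*$ after the $\ell$-th carries the digit $0$. It is followed by $0^ic$ with $i\ge0$ and $c$ as in (a), so it is rigid too.

For arbitrary sequences $c,d$ we have, uniformly on $I$,
\[
q^\ell\big(\pi_q(w_*c)-\pi_q(w_{111}d)\big)=1-\pi_q(\beta)+O(q^{-N}),
\]
with an absolute implied constant. The function $1-\pi_q(\beta)$ is negative at the left endpoint of $I$ and positive at the right endpoint. Hence (S4) holds for large $l$, by the intermediate value theorem.

Fix such an $l$. As $n\to\f$, the rate tends to $\log\#\W'/(m\log\max I)>s$.
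\end{proof}

\begin{proof}[Proof of Theorems \ref{th:11} and \ref{th:12}]
For any $0<s<\dim_H(\U\cap J)$, Lemmas \ref{lem:36} and \ref{lem:32} give $\dim_H(\B_*\cap J)>s$. This proves the inequality in Theorem \ref{th:11}. The remaining assertions of that theorem follow from $\dim_H\U=1$ and Lemma \ref{lem:22} (i). Theorem \ref{th:12} follows from Lemmas \ref{lem:22} (i), \ref{lem:36} and \ref{lem:34}.
\end{proof}

\subsection{Proof of Theorem \ref{th:13}.}

\begin{lemma}\label{lem:37}
Let $n\ge7$ and $q_0\in(1,M+1)$, and suppose that
\[
\de:=\frac M{q_0-1}-1<q_0^{-n-1}.
\]
Then every neighborhood of $q_0$ contains an interval carrying a switching system of rate greater than $1-2/n$.
\end{lemma}

\begin{proof}
Since $0<\de<1$, we have $q_0>M/2+1\ge3/2$, and so $\de<1/2$. Put $\Delta_0=1$. For $i\ge1$ let $e_i$ be an element of $\set{-M,\ldots,M}$ nearest to $q_0\Delta_{i-1}$, and put $\Delta_i=q_0\Delta_{i-1}-e_i$.

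As long as $\Delta_i>1/2$, we have $e_i=M$ and $\Delta_i=1+\de-q_0^i\de$. So there is a first index $r$ with $\Delta_r\le1/2$. Then $e_r\ge1$, and $|\Delta_i|\le1/2$ for all $i\ge r$. From $\Delta_{r-1}>1/2$ and $1/2\ge\Delta_r\ge1+\de-q_0^r\de$ we get
\begin{equation}\label{eq:39}
\de<q_0^{-(r-1)}\quad\textrm{and}\quad r\ge n\ge7.
\end{equation}

We next choose digits $a_i,b_i$ with $a_i-b_i=e_i$. For $i\le r$ take $a_i=e_i$ and $b_i=0$. After position $r$ we can arrange that neither sequence contains $000$ or $MMM$, as follows.

Case (I). $M\ge2$. For $i>r$ we have $|e_i|\le(q_0+1)/2<M$. So we may take both digits smaller than $M$ for even $i$, and both positive for odd $i$.

Case (II). $M=1$. If $i>r$ and $e_i\ne0$, then $\Delta_i$ has the sign opposite to that of $e_i$. Hence the nonzero terms $e_i$ with $i>r$ alternate in sign, and they determine $a_i$ and $b_i$. At the successive indices $i>r$ with $e_i=0$, let $a_i=b_i$ be alternately $0$ and $1$. Any three consecutive indices include two successive indices of the same kind, so no digit occurs three times in a row.

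Let $N\ge r+3$. Define
\[
w_{111}=0\,a_1\cdots a_N\,0M,\qquad w_*=1\,b_1\cdots b_N\,0M.
\]
Obtain $w_{fgh}$ from $w_{111}$ by replacing $a_4a_5a_6=MMM$ with the digits $M-1+f$, $M-1+g$, $M-1+h$. Let $\PP$ consist of all concatenations of $k$ words of the form $v0M$, where $v$ is an arbitrary word of length $n-2$. Then (S1) and (S2) hold with $\ell=1$.

To verify (S3), observe that a sequence with a digit smaller than $M$ among its first $j$ digits has value at most $1+\de-q_0^{-j}$ in base $q_0$. By the hypothesis and \eqref{eq:39}, this bound is smaller than $1$ for $j=n+1$ and for $j=r-1$. Consider a position that is not exempted in (S3).

If its digit is positive, then it is followed by at most $n$ consecutive zeros. Indeed, the only run of zeros that can be longer is the one following the first digit of $w_*$. So the bound with $j=n+1$ applies to the reflected tail.

If its digit is smaller than $M$, then it is followed by at most $n$ consecutive digits $M$, except possibly when it is one of the lowered digits $a_4,a_5,a_6$. In that case we use that one of $a_{r+1},a_{r+2},a_{r+3}$ is smaller than $M$. This digit is among the next $r-1$ digits, so the bound with $j=r-1$ applies.

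Thus the inequalities of (S3) hold at $q_0$, with a margin independent of $N$ and $k$. They persist on a small compact interval $I\subset(M/2+1,M+1)$ with $q_0$ in its interior.

For arbitrary sequences $c,d$ and $q\in I$ we have
\begin{align*}
q\big(\pi_q(w_*c)-\pi_q(w_{111}d)\big)&=1-\sum_{i=1}^\f\frac{e_i}{q^i}+O(q^{-N})\\
&=\Big(1-\frac{q_0}q\Big)\sum_{i=0}^\f\frac{\Delta_i}{q^i}+O(q^{-N}).
\end{align*}
The last sum is at least $1-\frac1{2(q-1)}>0$. So the main term changes sign at $q_0$, and (S4) holds for large $N$. Finally, as $k\to\f$ the rate tends to
\[
\frac{(n-2)\log(M+1)}{n\log\max I}>1-\frac2n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:13}]
Every $q_0\in J$ satisfies $q_0^{n+1}(M+1-q_0)<1/(M+1)<q_0-1$. This gives the hypothesis of Lemma \ref{lem:37}. Now apply Lemmas \ref{lem:32} and \ref{lem:34}.
\end{proof}

\subsection{Proof of the corollaries.}

\begin{proof}[Proof of Corollary \ref{cor:14}]
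Since $q'\in\U$, Theorems \ref{th:11} and \ref{th:12} show that (i) implies (iii) and (iv). Clearly (iii) implies (ii).

Now suppose that $r\le q'$. Let $E$ be the set of sequences having a tail in $\bigcup_{q<q'}\U_q'$. By Lemma \ref{lem:22} (ii), $E$ is countable. For $q<q'$, every isolated point of a set $\Sigma_q(x)$ belongs to $E$.

A countable compact metric space with at least two points has at least two isolated points. So each $q\in\B_k\cap(1,r)$ satisfies $\pi_q(c)=\pi_q(d)$ for two distinct sequences $c,d\in E$. By analyticity, each such equation has at most countably many solutions. Hence (ii) fails.

Similarly, for $q<q'$ the tree $T_q(x)$ can have a leaf only if $x$ lies in the countable set $\pi_q(E)$. Uncountably many binary trees have a leaf, so (iv) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:15}]
(i) The conditions are clearly necessary. A space satisfying them is homeomorphic to a compact set $K\subset\set{0,1}^\f$. The splitting procedure of the introduction, applied to $K$, produces a tree $T$ and sets $K^v$ for $v\in T$. These sets form a basis of clopen subsets of $K$. They are singletons at the leaves, and they shrink to a point along each infinite branch. The same is true of the sets $\Sigma^v\subset\Sigma_q(x_T)$. Matching $K^v$ with $\Sigma^v$ therefore defines a homeomorphism from $K$ onto $\Sigma_q(x_T)$.

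(ii) For a nonempty compact set $K\subset\set{0,1}^\f$, let $T(K)$ be the binary tree whose internal vertices are the prefixes of the elements of $K$. This tree is infinite, and its infinite branches are exactly the elements of $K$. Hence $x_{T(K)}$ has exactly $\aleph_0$ expansions if and only if $K$ is at most countable.

By Lemma \ref{lem:34}, the map $K\mapsto x_{T(K)}$ is continuous in the Hausdorff metric. By a theorem of Hurewicz \cite[Theorem 27.5]{Ke}, the countable compact subsets of $\set{0,1}^\f$ do not form a Borel set in this metric. The assertion follows.
\end{proof}

\end{document}
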